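\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\ct}{c_{\mathrm{top}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\fm}{\mathfrak m}
\renewcommand{\d}{\mathrm d}
\renewcommand{\leq}{\leqslant}
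\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Generalised quadratic forms and the degree of imperfection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a division algebra of degree $d$ with involution over a field $F$ of characteristic $2$ with $[F:F^2]=2^r$. We show that hermitian forms over $D$ of dimension greater than $2^r$, and generalised quadratic forms of dimension greater than $(1+\frac1d)2^r$, become isotropic over an extension of odd degree. Both bounds are optimal for all $r$ and $d$, and this answers a question of Dolphin in the negative. The main step is to show that $F$ satisfies the condition $C_{r+1}$ up to extensions of odd degree. We also compute the $u$-invariant for direct hermitian forms over every $D$.
\end{abstract}

\maketitle

\section{Introduction}

The $u$-invariant of a field measures how large an anisotropic quadratic form can be. Over a field $F$ of characteristic $2$ it is controlled by the degree $[F:F^2]$. Anisotropic symmetric bilinear forms have dimension at most $[F:F^2]$, and anisotropic quadratic forms have dimension at most $2[F:F^2]$ (see \cite{Baeza} and \cite{MTW}).

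For hermitian forms over a division algebra, bounds in terms of the $u$-invariant of the centre and the degree of the algebra were obtained in \cite{Mahmoudi}, and later in \cite{Wu} and \cite{BB}. For involutions of the first kind these assume that the characteristic is not $2$, and they grow with the degree.

The case of characteristic $2$ was taken up by Dolphin in \cite{Dolphin}. Let $D$ be an $F$-division algebra of degree $d$ with involution, and let $[F:F^2]=2^r$. Dolphin attached to $D$ invariants $u^+(D)$, $u^-(D)$, $u_d^+(D)$ and $u(D)$, for hermitian, alternating hermitian, direct hermitian and generalised quadratic forms respectively. He showed that $u_d^+(D)\leq 2^r/d$, with equality when $D$ is a tensor product of quaternion algebras \cite[(4.13), (5.2)]{Dolphin}. For a quaternion algebra he showed that $u^+(D)\leq 2^r$ and $u(D)\leq\frac32\cdot2^r$, and he asked whether $u(D)\leq 3\cdot 2^r/d$ in general \cite[(6.3), (6.4)]{Dolphin}.

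Here we treat algebras of arbitrary degree. Our main result, Theorem~\ref{main}, is that over any such $F$ an alternating hermitian, hermitian or generalised quadratic form becomes isotropic over an extension of odd degree once its dimension exceeds
\[
\Bigl(1-\frac1d\Bigr)2^r,\qquad 2^r\qquad\textrm{or}\qquad\Bigl(1+\frac1d\Bigr)2^r
\]
respectively. All three bounds are attained for every possible pair $(r,d)$, so Dolphin's question has a negative answer in every degree $d\geq4$ (Theorem~\ref{sharp}). Without any field extension, we show that $u_d^+(D)=2^r/d$ for every $D$, and we prove bounds on the other three invariants that are linear in $d$ (Theorems~\ref{direct} and~\ref{linear}). We do not know whether the extension of odd degree in Theorem~\ref{main} can always be avoided. This would follow from Springer's theorem for forms over division algebras, which is an open problem (see \cite{PSS} and \cite{Nokhodkar}).

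The main result is deduced from Theorem~\ref{systems}, which says that forms of degrees $d_1,\ldots,d_s$ over $F$ in more than $\sum d_i^{r+1}$ variables have a common non-trivial zero over an extension of odd degree. This is the $2$-primary part of the property $C^0_{r+1}$ of Kato and Kuzumaki \cite{KK}. For function fields over finite or algebraically closed fields it follows from Tsen--Lang theory. Here nothing is assumed about $F$ beyond the value of $[F:F^2]$.

The proof of Theorem~\ref{systems} uses ideas from several sources. The inseparable double cover in Section~\ref{foliations} generalises one that Rost \cite{Rost} constructed from the tangent bundle of a smooth variety in order to study the divisibility of characteristic numbers. The way we use it to lower dimensions is modelled on arguments of Quillen \cite{Quillen} and Vishik \cite{Vishik}, and our use of isogenies is guided by their relation to power operations \cite{Ando}. The Hattori--Stong theorem was applied to the index of a variety in \cite{ELW}. The new point is to iterate Rost's construction using all derivations, including those that do not vanish on $F$.

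After fixing notation, we prove the results that need no field extension in Section~\ref{elementary}. Sections~\ref{numbers} to~\ref{odd} contain the proof of Theorem~\ref{systems} and do not involve division algebras. We return to $u$-invariants in Section~\ref{uinv} and construct the examples in Section~\ref{examples}.

\section{Quadratic and hermitian forms}

We follow the terminology of \cite{Dolphin} and refer to \cite{KMRT} for involutions. Throughout, $F$ is a field of characteristic $2$ with $[F:F^2]=2^r<\infty$, and $(D,\theta)$ is a central $F$-division algebra of degree $d$ with an $F$-linear involution. Let
\[
\Sym(D,\theta)=\{a\in D\mid\theta(a)=a\}\quad\textrm{and}\quad\Alt(D,\theta)=\{a+\theta(a)\mid a\in D\}\,.
\]
By \cite[(2.6)]{KMRT}, whatever the type of $\theta$, we have
\begin{equation}\label{dims}
\dim_F\Sym(D,\theta)=\tfrac12d(d+1)\quad\textrm{and}\quad\dim_F\Alt(D,\theta)=\tfrac12d(d-1)\,.
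\end{equation}

Let $V$ be a finite-dimensional right $D$-vector space. A hermitian form $(V,h)$ over $(D,\theta)$ is \emph{alternating} if $h(x,x)\in\Alt(D,\theta)$ for all $x\in V$, and \emph{direct} if this holds only for $x=0$. A \emph{(generalised) quadratic form} is a pair $(V,q)$, where $q:V\to D/\Alt(D,\theta)$ is given by $q(x)=f(x,x)+\Alt(D,\theta)$ for a sesquilinear form $f$. It is \emph{nonsingular} if its polar form $(x,y)\mapsto f(x,y)+\theta(f(y,x))$ is nondegenerate. A form is \emph{isotropic} if $h(x,x)=0$, respectively $q(x)=0$, for some $x\neq0$.

The suprema of the dimensions of anisotropic hermitian, anisotropic alternating hermitian and direct hermitian forms are denoted by $u^+(D)$, $u^-(D)$ and $u^+_d(D)$. Those for anisotropic quadratic and anisotropic nonsingular quadratic forms are denoted by $u(D)$ and $\widetilde u(D)$. They do not depend on $\theta$ \cite[(4.1)]{Dolphin}.

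\section{Direct forms and a general bound}\label{elementary}

In this section we bound our invariants by linear algebra. The first result removes the hypothesis on $D$ from \cite[(5.2)]{Dolphin}.

\begin{thm}\label{direct}
We have $u_d^+(D)=2^r/d$. In particular $d$ divides $2^r$. Further, every hermitian form $(V,h)$ over $(D,\theta)$ is alternating on a subspace of codimension at most $2^r/d$.
\end{thm}
\begin{proof}
Let $S=\Sym(D,\theta)/\Alt(D,\theta)$. For $a\in\Sym(D,\theta)$ and $x,y\in D$ we have $\theta(x)ay+\theta(y)ax\in\Alt(D,\theta)$. Hence the rule $a\ast x=\theta(x)ax$ makes $S$ a right $D$-vector space. By \eqref{dims}, $S$ has dimension $d$ for the usual action of $F$. Under $\ast$ the field $F$ acts through squares, and for this action $S$ has dimension $2^rd$. Therefore $\dim_DS=2^r/d$.

For a hermitian form $(V,h)$, the map $V\to S$ induced by $x\mapsto h(x,x)$ is $D$-linear. The form is alternating on the kernel of this map, and is direct if and only if the kernel is zero. This gives the last statement and $u_d^+(D)\leq2^r/d$. A diagonal form whose entries represent a $D$-basis of $S$ is direct, so equality holds.
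\end{proof}

\begin{thm}\label{linear}
Assume $D\neq F$. Then
\[
u^-(D)\leq\frac{d-1}{2}\,2^r,\quad u^+(D)\leq\Bigl(\frac{d-1}{2}+\frac1d\Bigr)2^r,\quad u(D)\leq\Bigl(\frac{d-1}{2}+\frac2d\Bigr)2^r.
\]
\end{thm}
\begin{proof}
An anisotropic alternating hermitian form is diagonalisable, with non-zero entries $a_1,\ldots,a_n\in\Alt(D,\theta)$. Let $\theta_i$ be the involution $x\mapsto a_i^{-1}\theta(x)a_i$, and let $M_i$ be maximal among the subfields of $D$ that contain $F$ and are fixed pointwise by $\theta_i$. The centraliser of $M_i$ is a central $M_i$-division algebra stable under $\theta_i$, and by maximality its symmetric elements lie in $M_i$. By \eqref{dims} it has degree $1$, so $[M_i:F]=d$.

For $x\in M_i$ we have $\theta(x)a_ix=a_ix^2$. The map
\[
M_1\oplus\cdots\oplus M_n\to\Alt(D,\theta),\qquad (x_i)\mapsto\sum a_ix_i^2
\]
is therefore additive, and it is injective by anisotropy. It is $F$-linear if $F$ acts on the target through squares. Hence $nd\leq2^r\cdot\frac12d(d-1)$, which is the first bound. The others follow from Theorem~\ref{direct}, since $u^+(D)=u^-(D)+u_d^+(D)$ and $u(D)\leq u^+(D)+u^+_d(D)$ by \cite[(4.8), (4.12)]{Dolphin}.
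\end{proof}

For $d=2$ these are the bounds of \cite[(6.3)]{Dolphin}.

\section{Characteristic numbers}\label{numbers}

In this section we collect the facts on characteristic numbers that we need. We refer to \cite{Fulton} for Chern classes.

Let $K$ be a field of characteristic $2$ with $[K:K^2]=2^r$. By a \emph{variety} over $K$ we mean a non-empty equidimensional regular projective $K$-scheme, not necessarily smooth. A \emph{$2$-basis} of a ring $A$ is a finite family whose square-free monomials form a basis of $A$ over $A^2$. A variety $H$ has $2$-bases locally: as Frobenius is flat \cite{Kunz}, near a closed point we may take a regular system of parameters together with a lift of a $2$-basis of the residue field. Hence the sheaf $T_H$ of \emph{all} derivations of $\cO_H$, whether $K$-linear or not, is a vector bundle of rank $\dim H+r$. The conormal sequence of a projective embedding shows that $T_H-r$ is the virtual tangent bundle of the local complete intersection morphism $H\to\Spec K$.

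Let $R$ be the ring of integers of a finite extension of $\QQ_2$, with maximal ideal $\fm$. Let $G$ be a one-dimensional commutative formal group law over $R$, with exponential $\exp_G$ and invariant differential $\omega_G=\d\log_G\in R[[t]]\,\d t$. For a vector bundle $E$ on $H$ with Chern roots $x_l$, let $\xi_l=\exp_G(x_l)$ and put
\[
e(E)=\prod\xi_l\quad\textrm{and}\quad\td(E)=\prod\frac{x_l}{\xi_l}\,.
\]
The \emph{$G$-Chern classes} of $E$ are the coefficients of positive powers of $z$ in $\prod(1+z\xi_l)$. All of these are polynomials over $R[\frac12]$ in the usual Chern classes. For a virtual bundle, products over the roots are to be read as quotients. Let $\cC(H)$ be the $R$-algebra generated by the $G$-Chern classes of all vector bundles on $H$, and let $\cC^+(H)$ be the ideal that they generate. We write
\[
\int_H\gamma=\deg_K\bigl(\gamma\,\td(T_H)\cap[H]\bigr)\,.
\]

Let $\pi:P=\PP(E)\to H$ be the bundle of lines in $E$, and put $L=\cO(1)$, $\tau=c_1(L)$ and $t=e(L)$. We usually omit $\pi^*$. For a power series $f$ whose coefficients are classes on $H$, we have
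\begin{equation}\label{push}
\pi_*f(\tau)=\Res_{\tau=0}\frac{f(\tau)\,\d\tau}{\ct(E\otimes L)}\quad\textrm{and}\quad\int_Pf(t)=\int_H\Res_{t=0}\frac{f(t)\,\omega_G}{e(E\otimes L)}\,.
\end{equation}
On the right-hand sides $\tau$ and $t$ are variables, and we expand in the nilpotent classes coming from $H$. The first formula restates the relation between Segre and Chern classes. The second follows from it, as $T_P=T_H+E\otimes L-1$ in the Grothendieck group. Since $t+_G\xi\in t+\xi R[[t,\xi]]$, for a virtual bundle $U$ of rank $\kappa$ we have
\begin{equation}\label{expand}
\frac{1}{e(U\otimes L)}=\prod\frac1{t+_G\xi_l}=t^{-\kappa}+\sum_{\mathsf m}f_{\mathsf m}(t)\,\mathsf m\,,\qquad f_{\mathsf m}\in R[[t]][t^{-1}]\,,
\end{equation}
where $\mathsf m$ runs over finitely many non-constant monomials in the $G$-Chern classes of $U$.

By the \emph{dimension} of a pair $(H,E)$ we mean $\dim H-\rk E$.

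\begin{lemma}\label{euler}
Let $\gamma\in\cC^+(H)$. Then $\int_He(E)\gamma$ is an $R$-linear combination of numbers $\int_{\widetilde H}e(\widetilde E)$, where $\widetilde H$ is an iterated projective bundle over $H$ and $(\widetilde H,\widetilde E)$ has smaller dimension than $(H,E)$.
\end{lemma}
\begin{proof}
For a non-zero vector bundle $B$ and $i\geq1$, put
\[
\mathsf s_i(B)=\Res_{t=0}\frac{t^{\rk B-1+i}\,\omega_G}{e(B\otimes L)}\,.
\]
This is a symmetric power series over $R$ in the $\xi_l$. Its lowest term is $(-1)^i$ times the complete symmetric polynomial of degree $i$. By descending induction on the degree, $\gamma$ is an $R$-linear combination of non-empty products $\prod_j\mathsf s_{i_j}(B_j)$. For such a product, let $\widetilde H$ be the fibre product of the $\PP(B_j)$ over $H$, and let $\widetilde E$ be the sum of $E$ and of $\rk B_j-1+i_j$ copies of $\cO_{\PP(B_j)}(1)$ for each $j$. The dimension drops by $\sum i_j$, and the result follows from \eqref{push}.
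\end{proof}

\begin{prop}\label{integral}
For all $\gamma\in\cC(H)$ we have $\int_H\gamma\in R$. Further, $\int_He(E)$ modulo $\fm$ depends on $G$ only through its reduction modulo $\fm$.
\end{prop}
\begin{proof}
Let $U=T_H-r-E$. Its rank $k$ is the dimension of $(H,E)$, and
\[
\int_He(E)=\deg_K\bigl(\ct(E)\,\td(U)\bigr)\,.
\]
This is zero if $k<0$. Otherwise consider the linear form $\Lambda:p\mapsto\deg_K(\ct(E)\,p(U))$ on polynomials $p$ of degree $k$ in Chern classes. By the Hattori--Stong theorem \cite{Hattori,Stong}, such a form is given by the Chern numbers of a stably complex manifold provided that $\Lambda(\mathrm{ch}(\zeta)\mathrm{Td})\in\ZZ$ for every integral polynomial $\zeta$ in the exterior powers. Here $\mathrm{Td}$ is the usual Todd class. By the Riemann--Roch theorem \cite[(18.3.1)]{Fulton}, this number is $\chi(H,\lambda_{-1}(E^\vee)\otimes\zeta(U))$, which is an integer.

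Hence $\int_He(E)$ is the value of the genus associated with $G$ on a complex cobordism class that does not depend on $G$. The complex cobordism ring is the Lazard ring \cite{Quillen}, so this value is a fixed integral polynomial in the coefficients of $G$. Both statements follow, using Lemma~\ref{euler} for the first.
\end{proof}

\section{Foliations}\label{foliations}

In this section we describe the double cover on which the proof rests. For the tangent bundle of a smooth variety it appears in \cite{Rost}.

By a \emph{foliation} on a variety $H$ we mean a subbundle $\cF\subseteq T_H$ that is locally spanned by some of the partial derivatives with respect to a $2$-basis. We write $\cQ=T_H/\cF$ and call $\rk\cQ$ the \emph{corank} of $\cF$. On a projective bundle over $H$, the preimage of $\cF$ is a foliation of the same corank.

\begin{prop}\label{cover}
Let $\cF\neq0$ be a foliation on $H$ that kills $K$. Let $\pi:P=\PP(\cF)\to H$ and $L=\cO(1)$. There exist a variety $H'$ over $K$, a finite flat $K$-morphism $\phi:P\to H'$ of degree $2$ which is a homeomorphism, a foliation $\cF'$ on $H'$ and a line bundle $L'$ with $\phi^*L'\simeq L$, such that the following hold.
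\begin{enumerate}[$(a)$]
\item Every local function on $H$ killed by $\cF$ lies in $\cO_{H'}$ and is killed by $\cF'$.
\item In the Grothendieck group of $P$ we have
\[
\phi^*T_{H'}=T_P-L^{-1}+L^{-2},\quad\phi^*\cQ'=\cQ+L^{-2},\quad\phi^*\cF'=\cF(1+L)-1-L^{-1}.
\]
In particular the corank increases by $1$.
\item For a vector bundle $E$ on $H$, let $E'=\phi_*\pi^*E$. Then $\phi^*E'$ is an extension of $E$ by $E\otimes L$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\Spec A\subseteq H$ be an open set with a $2$-basis $b_1,\ldots,b_N,y_1,\ldots,y_a$ such that the $\partial/\partial y_i$ span $\cF$. The functions killed by $\cF$ form the subring $A^2[b]$. Consider the chart $\Spec B$ of $P$, with $B=A[v_2,\ldots,v_a]$, on which the tautological line $L^{-1}$ is spanned by
\[
\frac{\partial}{\partial y_1}+\sum_{i\geq2}v_i\frac{\partial}{\partial y_i}:A\to B\,.
\]
Extend this to a derivation $\delta$ of $B$ by setting $\delta v_i=0$.

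The line $B\delta$ does not depend on the choices. Indeed, for a derivation $\eta$ of $B$ lifting a generator of $L^{-1}$, the condition $\eta^2|_A\in B\cdot\eta|_A$ is unchanged when $\eta$ is multiplied by a unit, and $\delta$ satisfies it. If $\eta$ satisfies it and is scaled so that $\eta y_1=1$, then $\eta^2y_1=0$ and hence $\eta^2|_A=0$. Then $\eta v_i=\eta^2y_i=0$, so $\eta=\delta$. We thus obtain a subbundle $L^{-1}\subseteq T_P$. Let $H'$ be the space $P$ with the sheaf of functions killed by this subbundle.

Put $z_i=y_i+v_iy_1$ for $i\geq2$, and $c=y_1^2$. Then $(b,y_1,z,v)$ is a $2$-basis of $B$ in which $\delta=\partial/\partial y_1$. The kernel of $\delta$ is therefore $B'=B^2[b,z,v]$, and $B$ is free over $B'$ with basis $1,y_1$. It follows that $B'$ is regular, that $B^2=B'^2[c]$, and that $(b,c,z,v)$ is a $2$-basis of $B'$. The scheme $H'$ is finite over $(P,\cO_P^2)$, which is projective over $K^2$. As $K\subseteq B'$, we see that $H'$ is a variety over $K$.

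The ring $A^2[b]$ contains $b$ and $c$ and is contained in $B'^2[b,c]$. The derivations of $B'$ that kill it are therefore spanned by the $\partial/\partial z_i$ and $\partial/\partial v_i$. These form a foliation $\cF'$ satisfying $(a)$.

We have $\Omega_{P/H'}\simeq L$, generated by $\d y_1$, and $L'=\phi_*\cO_P/\cO_{H'}$ pulls back to it. The kernel of $\phi^*\Omega_{H'}\to\Omega_P$ is generated by $\d c$. Replacing $y_1$ by $\alpha y_1+\beta$ with $\alpha,\beta\in B'$ multiplies $\d y_1\in\Omega_{P/H'}$ by $\alpha$ and $\d c$ by $\alpha^2$, so this kernel is $L^2$. This gives the first formula in $(b)$. The bundle $\phi^*\cQ'^\vee$ is spanned by $\d c$ and the $\d b_i$, so it contains this kernel, and the quotient is $\cQ^\vee$. This gives the second formula, and the third follows by subtraction. Finally, the ideal of the diagonal in $P\times_{H'}P$ has square zero and is isomorphic to $\Omega_{P/H'}$, which gives $(c)$.
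\end{proof}

\section{Points of odd degree}\label{odd}

We now prove a criterion for a variety over $F$ to have a closed point of odd degree. Let $\nu=2^{r+1}-1$. From now on $G$ is the Lubin--Tate formal group law \cite{LT} with
\[
[2](t)=2t+t^{2^{r+1}}.
\]
It is constructed over the unramified extension of $\ZZ_2$ of degree $r+1$, and by uniqueness its coefficients lie in $\ZZ_2$. We call units of $\ZZ_2$ \emph{odd}.

Let $W$ be a variety over $F$ and put $K=F^2$. Let $Y$ be the $K$-scheme $(W,\cO_W^2)$. Squaring identifies the $F$-scheme $W$ with the $K$-scheme $Y$.

A \emph{triple} $(H,\cF,E)$ consists of a variety $H$ over $K$ with a $K$-morphism to $Y$, a foliation $\cF$ that kills the functions coming from $Y$, and a vector bundle $E$. Its \emph{dimension} is that of $(H,E)$, and its \emph{corank} is that of $\cF$. We call it \emph{odd} if $\int_He(E)$ is odd. The dimension of an odd triple is non-negative. If the dimension is $k$ and the corank is $N$, then
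\begin{equation}\label{rank}
\rk\cF-\rk E=k+r-N\,.
\end{equation}
If $\cF\neq0$, then by Proposition~\ref{cover}, $(a)$, the variety $H'$ and the foliation $\cF'$ form a triple with any vector bundle on $H'$.

Our first step produces an odd triple, at the cost of multiplying the dimension by $2^r$. The second divides the dimension by $2^{r+1}$.

\begin{prop}\label{up}
Let $E_0$ be a vector bundle on $W$ such that $\int_We(E_0)$, computed over $F$, is odd. Let $n$ be the dimension of $(W,E_0)$. Then there exists an odd triple of dimension $2^rn$ and corank $r$.
\end{prop}
\begin{proof}
Let $H_0$ be $W$ viewed over $K$, and let $\cF_0=T_W$. For $i=1,\ldots,r$, use Proposition~\ref{cover} to define
\[
H_i=H_{i-1}',\qquad\cF_i=\cF_{i-1}',\qquad E_i=E_{i-1}'\oplus(L')^{\oplus(r-i)}.
\]
Put $U_i=\cF_i-E_i-(r-i)$ and $\cQ_i=T_{H_i}/\cF_i$. On $\PP(\cF_{i-1})$ we have
\begin{equation}\label{U}
\phi^*U_i=U_{i-1}(1+L)+L-L^{-1}.
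\end{equation}
Thus $U_i$ has rank $2^in\geq0$. In particular $\cF_i\neq0$ for $i<r$, so the construction is possible. The triple $(H_i,\cF_i,E_i)$ has corank $i$, and by \eqref{rank} it has dimension $2^in$. It remains to show that $\int_{H_r}e(E_r)$ is odd.

\smallskip
\emph{Isogenies.} Let $R$ be the ring of integers of the splitting field of $[2](t)$ over $\QQ_2$. The roots of $[2](t)$ form a group $G[2]\subseteq\fm$ of order $2^{r+1}$, and the product of the non-zero roots is $\pm2$. For a subgroup $C\subseteq G[2]$, let
\[
\lambda_C(t)=\prod_{c\in C}(t+_Gc)\quad\textrm{and}\quad a_C=\lambda_C'(0)=\prod_{c\in C\setminus\{0\}}c\,.
\]
By \cite[(1.4), (1.5)]{Lubin}, there is a formal group law $G_C$ over $R$ such that $\lambda_C:G\to G_C$ is a homomorphism, and there is a homomorphism $\mu_C:G_C\to G$ over $R$ with $\mu_C\circ\lambda_C=[2]$. The zeros of $\mu_C$ in the open unit disc of $\overline{\QQ}_2$ are simple and form the group $\lambda_C(G[2])\simeq G[2]/C$. If $C\neq G[2]$, then $\mu_C'(0)=2/a_C$ lies in $\fm$. As $\lambda_C(t)\equiv t^{|C|}$ modulo $\fm$ and $G$ is defined over $\ZZ_2$, we have $G_C\equiv G$ modulo $\fm$.

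Define $e_C$, $\td_C$ and \emph{$C$-Chern classes} as in Section~\ref{numbers}, with $\exp_G(x)$ replaced by
\[
e_C(x)=\lambda_C(\exp_Gx)=\exp_{G_C}(a_Cx)\,.
\]
The classes $e$ and $\td$ without subscript still refer to $G$. Let $\cR_i^C$ be the $R$-algebra generated by the $C$-Chern classes of $U_i$. For any class $\gamma$ on $H_i$, put
\[
J_i^C(\gamma)=2^{i-r}\deg_K\bigl(\gamma\,\ct(E_i)\,\td_C(U_i)\,\td(\cQ_i)\bigr)\,.
\]
We have $J_r^{\{0\}}(1)=\int_{H_r}e(E_r)$. It therefore suffices to prove, by induction on $i$, that
\begin{equation}\label{claim}
J_i^C(\cR_i^C)\subseteq R\quad\textrm{and}\quad J_i^C(1)\equiv1\bmod\fm\qquad\textrm{whenever }|C|\leq2^{r-i}.
\end{equation}

\smallskip
\emph{The case $i=0$.} Here $2^{-r}\deg_K=\deg_F$ and $U_0=T_W-r-E_0$. The rank of $U_0$ is $n$, and only the component of degree $n$ of $\gamma\,\td_C(U_0)$ contributes, so the powers of $a_C$ cancel. Hence $J_0^C(\gamma)$ is the number $\int_We(E_0)\gamma$ formed over $F$ with $G_C$ in place of $G$, the $C$-Chern classes in $\gamma$ being replaced by $G_C$-Chern classes. Now \eqref{claim} follows from Proposition~\ref{integral} and the hypothesis.

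\smallskip
\emph{The induction step.} Let $i\geq1$, $|C|\leq2^{r-i}$ and $\gamma\in\cR_i^C$. Write $U=U_{i-1}$. On $\PP(\cF_{i-1})$ put $\tau=c_1(L)$ and $w=e_C(\tau)$, and let $\bar w=e_C(-\tau)$ be the inverse of $w$ for $G_C$. Let $\xi$ run over the images under $e_C$ of the Chern roots of $U$. By \eqref{U}, the total $C$-Chern class of $\phi^*U_i$ is
\begin{equation}\label{total}
\frac{1+zw}{1+z\bar w}\prod_\xi(1+z\xi)\bigl(1+z(\xi+_{G_C}w)\bigr)\,.
\end{equation}
So $\phi^*\gamma=\gamma(w)$, where $\gamma(w)$ is a finite sum of products of elements of $\cR_{i-1}^C$ and of $R[[w]]$.

We compute $J_i^C(\gamma)$ by pulling back along $\phi$, which doubles degrees, and pushing forward to $H_{i-1}$ by \eqref{push}. The factors that occur are
\[
\frac{\phi^*\ct(E_i)}{\ct(\cF_{i-1}\otimes L)}=\frac{\ct(E_{i-1})}{\tau\,\ct(U\otimes L)}\,,\qquad\phi^*\td(\cQ_i)=\td(\cQ_{i-1})\,\frac{-2\tau}{\exp_G(-2\tau)}\,,
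\]
\[
\phi^*\td_C(U_i)=-\frac{\bar w}{w}\,\td_C(U)\,\td_C(U\otimes L)\,.
\]
We have $\exp_G(-2\tau)=\mu_C(\bar w)$ and $2\,\d\tau=\mu_C'(0)\,\omega_{G_C}$. It follows that
\[
J_i^C(\gamma)=J_{i-1}^C\Bigl(\Res_{w=0}\Phi\Bigr)\,,\quad\textrm{where}\quad\Phi=\frac{\gamma(w)}{e_C(U\otimes L)}\cdot\frac{\bar w}{w}\cdot\frac{\mu_C'(0)\,\omega_{G_C}}{\mu_C(\bar w)}\,.
\]
By \eqref{expand} applied to $G_C$, the differential $\Phi$ is a finite sum of terms
\[
\mu_C'(0)\,\mathsf m\,\frac{f(w)\,\d w}{\mu_C(\bar w)}\qquad\textrm{with }\mathsf m\in\cR_{i-1}^C\textrm{ and }f\in R[[w]][w^{-1}]\,.
\]
By Weierstrass preparation and division, $f(w)/\mu_C(\bar w)=g+g_1/g_2$ with $g\in R[[w]]$ and $g_1,g_2\in R[w]$, where $g_2$ is monic with all its roots in the open unit disc and $\deg g_1<\deg g_2$. The sum of the residues of $g_1\,\d w/g_2$ is a coefficient of $g_1$. Hence the sum of the residues of $\Phi$ in the disc is $\mu_C'(0)\gamma'$ for some $\gamma'\in\cR_{i-1}^C$.

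The poles of $\Phi$ other than $0$ lie among the non-zero elements $\sigma$ of $\lambda_C(G[2])$. These satisfy $\bar\sigma=\sigma$. The last factor of $\Phi$ is the pullback under $\mu_C$ of $\omega_G/[-1](t)$, so it has a simple pole with residue $-1$ at $\sigma$. Therefore
\[
\Res_{w=\sigma}\Phi=-\frac{\gamma(\sigma)}{\prod_\xi(\xi+_{G_C}\sigma)}\,.
\]
Let $C_\sigma\subseteq G[2]$ be the preimage of $\{0,\sigma\}$, which has order $2|C|$. If $\xi=e_C(x)$, then $\xi'=e_{C_\sigma}(x)$ equals $\xi\cdot(\xi+_{G_C}\sigma)$. Hence
\[
\frac{\td_C(U)}{\prod_\xi(\xi+_{G_C}\sigma)}=\td_{C_\sigma}(U)\,,
\]
and we obtain
\begin{equation}\label{recursion}
J_i^C(\gamma)=\sum_{\sigma\neq0}J_{i-1}^{C_\sigma}\bigl(\gamma(\sigma)\bigr)+\mu_C'(0)\,J_{i-1}^C(\gamma')\,.
\end{equation}

We check that $\gamma(\sigma)\in\cR_{i-1}^{C_\sigma}$. The ring $R[[\xi]]$ is free over $R[[\xi']]$ with basis $1,\xi$, so the series invariant under $\xi\mapsto\xi+_{G_C}\sigma$ are those in $R[[\xi']]$. At $w=\sigma$ the first factor of \eqref{total} is $1$, and the factor indexed by $\xi$ has invariant coefficients. Hence the coefficients of \eqref{total} at $w=\sigma$ are polynomials over $R$ in the $C_\sigma$-Chern classes of $U$, as required.

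The induction hypothesis now applies to every term of \eqref{recursion}, and gives $J_i^C(\gamma)\in R$. Take $\gamma=1$. Then the last term lies in $\fm$, and the sum has $2^{r+1}/|C|-1$ terms, each congruent to $1$. This number of terms is odd, which proves \eqref{claim}.
\end{proof}

\begin{prop}\label{down}
Suppose there exists an odd triple of dimension $k_0$ and corank $r$. Then there exists an odd triple of dimension at most $k_0/2^{r+1}$.
\end{prop}
\begin{proof}
Here we take $R=\ZZ_2$. Among the odd triples whose dimension $k$ and corank $N$ satisfy
\begin{equation}\label{budget}
k+\nu(N-r)\leq k_0\,,
\end{equation}
choose $(H,\cF,E)$ with $k$ minimal. If $N-r\geq k$, then \eqref{budget} gives $2^{r+1}k\leq k_0$ and we are done. So suppose that $\kappa=k+r-N\geq1$. By \eqref{rank}, $\kappa$ is the rank of $\cF-E$, and in particular $\cF\neq0$.

Passing to a projective bundle does not change the corank. Hence, by Lemma~\ref{euler} and the minimality of $k$, we have $\int_He(E)\gamma\in2\ZZ_2$ for all $\gamma\in\cC^+(H)$. Apply Proposition~\ref{cover}, and put $t=e(L')$, $\bar t=e(L'^{-1})$ and $\beta=e(E')\,t^{\kappa-1}$. By \eqref{push} we have
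\[
\int_P\phi^*\beta=\int_He(E)\Res_{t=0}\frac{t^{\kappa-1}\,\omega_G}{e((\cF-E)\otimes L)}\,.
\]
The residue lies in $1+\cC^+(H)$ by \eqref{expand}, so this number is odd.

On the other hand, by Proposition~\ref{cover}, $(b)$, the class $\td(T_P)$ is the pullback of
\[
\td(T_{H'})\,\frac{\td(L'^{-1})}{\td(L'^{-2})}=\td(T_{H'})\,\frac{[2](\bar t)}{2\bar t}\,.
\]
As $\phi$ has degree $2$, it follows that
\[
\int_P\phi^*\beta=2\int_{H'}\beta+\int_{H'}\beta\,\bar t^{\,\nu}.
\]
By Proposition~\ref{integral}, the last term must be odd. That is, the triple
\[
\bigl(H',\ \cF',\ E'\oplus(L')^{\oplus(\kappa-1)}\oplus(L'^{-1})^{\oplus\nu}\bigr)
\]
is odd. Its corank is $N+1$ and its dimension is
\[
(\dim H+\rk\cF-1)-2\rk E-(\kappa-1)-\nu=k-\nu\,.
\]
It therefore satisfies \eqref{budget}, contradicting the minimality of $k$.
\end{proof}

\begin{thm}\label{point}
Let $W$ be a variety over $F$ and $E$ a vector bundle on $W$ such that $\int_We(E)$ is odd. Then $W$ has a closed point of odd degree.
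\end{thm}
\begin{proof}
We use induction on the dimension $n\geq0$ of $(W,E)$, for all fields with $[F:F^2]=2^r$. If $n=0$, then $\int_We(E)$ is the degree of the zero-cycle $\ct(E)\cap[W]$ and the result is clear. If $n>0$, then Propositions~\ref{up} and~\ref{down} give an odd triple $(H,\cF,E_1)$ of dimension at most $n/2$. By induction $H$ has a closed point of odd degree over $K$, and hence so does $Y$. As the $K$-scheme $Y$ is identified with the $F$-scheme $W$, the result follows.
\end{proof}

\begin{thm}\label{systems}
Let $f_1,\ldots,f_s$ be forms over $F$ of positive degrees $d_1,\ldots,d_s$ in $m$ variables. If $m>\sum d_i^{r+1}$, then they have a common non-trivial zero over an extension of $F$ of odd degree. In particular this holds for $s$ quadratic forms in more than $2^{r+1}s$ variables.
\end{thm}
\begin{proof}
Assume first that the forms define a smooth complete intersection $W\subseteq\PP^{m-1}$. Let $t=e(\cO(1))$, and let $\delta_i$ be the largest power of $2$ dividing $d_i$. Modulo $2$, the lowest term of the series $[d_i](t)$ is $t^{\delta_i^{r+1}}$. Put $a=m-1-\sum\delta_i^{r+1}$, which is non-negative. As $t^m=0$, we have
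\[
\int_We\bigl(\cO(1)^{\oplus a}\bigr)=\int_{\PP^{m-1}}t^a\prod_i[d_i](t)\equiv\int_{\PP^{m-1}}t^{m-1}=1\pmod2\,,
\]
and Theorem~\ref{point} applies.

Now consider the general case. By the Chevalley--Warning theorem we may assume that $F$ is infinite. By Bertini's theorem there are forms $g_i$ over $F$ of degrees $d_i$ that define a smooth complete intersection. The forms $f_i+zg_i$ then define a smooth complete intersection over $F(z)$. The field $F_\infty=\bigcup_jF(z^{1/2^j})$ satisfies $[F_\infty:F_\infty^2]=2^r$, so over $F_\infty$ this variety has a closed point of odd degree. It therefore has one over $F(z')$, where $z'=z^{1/2^j}$ for some $j$. The closure of this point in projective space over $F[z']_{(z')}$ is finite and flat of odd degree. Its special fibre is a finite $F$-scheme of odd degree on which the $f_i$ vanish, and one of its points has odd degree.
\end{proof}

\section{$u$-invariants and extensions of odd degree}\label{uinv}

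We now return to forms over $(D,\theta)$. Since $d$ is a power of $2$, the algebra $D$ remains division over any extension of odd degree.

\begin{thm}\label{main}
Let $\varphi$ be a form of dimension $n$ over $(D,\theta)$. In each of the following cases $\varphi$ becomes isotropic over an extension of $F$ of odd degree.
\begin{enumerate}[$(1)$]
\item $\varphi$ is alternating hermitian and $n>(1-\frac1d)2^r$.
\item $\varphi$ is hermitian and $n>2^r$.
\item $\varphi$ is quadratic, possibly singular, and $n>(1+\frac1d)2^r$.
\end{enumerate}
\end{thm}
\begin{proof}
$(1)$ Let $\varphi=(V,h)$. By \eqref{dims}, the map $V\to\Alt(D,\theta)$ given by $x\mapsto h(x,x)$ is a system of $s=\frac12d(d-1)$ quadratic forms over $F$ in $nd^2$ variables. This description is compatible with scalar extension. The hypothesis says that $nd^2>2^{r+1}s$, so Theorem~\ref{systems} applies.

$(2)$ By Theorem~\ref{direct}, $\varphi$ is alternating on a subspace of dimension greater than $2^r-2^r/d$. Apply $(1)$ to this subspace.

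$(3)$ Argue as in $(1)$ with the map $q:V\to D/\Alt(D,\theta)$, which is a system of $\frac12d(d+1)$ quadratic forms over $F$.
\end{proof}

\begin{cor}\label{bounds}
Assume that anisotropic hermitian and quadratic forms over $(D,\theta)$ stay anisotropic over extensions of odd degree. Then
\begin{equation}\label{optimal}
u^-(D)\leq\Bigl(1-\frac1d\Bigr)2^r,\qquad u^+(D)\leq2^r,\qquad\widetilde u(D)\leq u(D)\leq\Bigl(1+\frac1d\Bigr)2^r.
\end{equation}
In particular \eqref{optimal} holds if $F$ has no proper extension of odd degree.
\end{cor}

\begin{remark}\label{cases}
Nokhodkar \cite{Nokhodkar} has shown that anisotropy of hermitian and quadratic forms is preserved by Galois extensions of odd degree. Hence \eqref{optimal} also holds whenever the absolute Galois group of $F$ has a normal Sylow $2$-subgroup. If $F$ is a $C_{r+1}$-field, for example a finitely generated extension of a finite or algebraically closed field, then \eqref{optimal} follows from the proof of Theorem~\ref{main} with the Lang--Nagata theorem \cite[Chapter~5]{Pfister} in place of Theorem~\ref{systems}.
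\end{remark}

Theorem~\ref{linear} gives \eqref{optimal} over every field when $d=2$. For larger $d$ its bound on $u^-(D)$ is $d/2$ times the one in \eqref{optimal}, and we leave the following open.

\begin{question}
Does \eqref{optimal} hold for every $F$ and $D$?
\end{question}

\section{Division algebras of power series}\label{examples}

In this section we show that none of the bounds in Theorem~\ref{main} can be lowered. By Theorem~\ref{direct}, the only possible degrees are $d=2^m$ with $0\leq m\leq r$.

\begin{thm}\label{sharp}
Let $0\leq m\leq r$ and $d=2^m$. There exist a field $F$ of characteristic $2$ with $[F:F^2]=2^r$ and no proper extension of odd degree, and an $F$-division algebra with involution $(D,\theta)$ of degree $d$, such that
\[
u^-(D)=\Bigl(1-\frac1d\Bigr)2^r,\qquad u^+(D)=2^r,\qquad\widetilde u(D)=u(D)=\Bigl(1+\frac1d\Bigr)2^r.
\]
\end{thm}
\begin{proof}
Let $k$ be the perfect closure of the fixed field of a Sylow $2$-subgroup of the absolute Galois group of $\mathbb F_2(y)$. Then $k$ has no proper extension of odd degree. Write $\wp(b)=b^2+b$. The elements $y,y^3,y^5,\ldots$ are independent in $k/\wp(k)$. We may therefore choose a Galois extension $\ell/k$ with group $(\ZZ/2\ZZ)^m$ and an element $a\in k\setminus\wp(\ell)$.

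Let $\Gamma=\ZZ_{(2)}^r$, ordered lexicographically. Fix a surjective homomorphism $\alpha\mapsto\sigma_\alpha$ from $\Gamma$ to $\mathrm{Gal}(\ell/k)$, with kernel $\Gamma_0$. Let $D$ be the ring of series $\sum c_\alpha z^\alpha$ with coefficients in $\ell$ and well-ordered support in $\Gamma$, where $z^\alpha c=\sigma_\alpha(c)z^\alpha$. This is a division ring by the Mal'cev--Neumann theorem \cite[\S14]{Lam}. Its centre $F$ consists of the series with coefficients in $k$ and support in $\Gamma_0$. Hence
\[
\dim_FD=[\ell:k]\,[\Gamma:\Gamma_0]=d^2\quad\textrm{and}\quad[F:F^2]=[\Gamma_0:2\Gamma_0]=2^r.
\]
The field $F$ is maximally complete, its value group is divisible by every odd integer, and its residue field is $k$. It therefore has no proper extension of odd degree, and the upper bounds follow from Corollary~\ref{bounds}.

Define an $F$-linear involution by $\theta(\sum c_\alpha z^\alpha)=\sum\sigma_\alpha(c_\alpha)z^\alpha$. A series is alternating if and only if $c_\alpha\in A_\alpha$ for all $\alpha$, where $A_\alpha=\{0\}$ for $\alpha\in\Gamma_0$ and $A_\alpha$ is the fixed field of $\sigma_\alpha$ otherwise. The set $A_\alpha$ is stable under $\mathrm{Gal}(\ell/k)$ and depends only on $\alpha$ modulo $2\Gamma$. For $b,b',c\in\ell$ we have
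\begin{equation}\label{leading}
\theta(bz^\beta)\cdot cz^\alpha\cdot b'z^\beta=\sigma_\beta\bigl(bc\,\sigma_\alpha(b')\bigr)z^{\alpha+2\beta}.
\end{equation}
Let $S$ be a set of representatives for $\Gamma/2\Gamma$ and let $S_0=S\cap\Gamma_0$. Then $|S|=2^r$ and $|S_0|=2^r/d$.

Consider the diagonal hermitian form with entries $z^\alpha$ for $\alpha\in S$. By \eqref{leading}, the non-zero values of different summands have leading exponents in different classes modulo $2\Gamma$. The form is therefore anisotropic, and $u^+(D)\geq2^r$. The entries with $\alpha\notin S_0$ are alternating, so $u^-(D)\geq2^r-2^r/d$.

For $\alpha\in S\setminus S_0$, choose $c_\alpha\in\ell\setminus A_\alpha$ and put $f_\alpha(x)=\theta(x)c_\alpha z^\alpha x$ for $x\in D$. For $\alpha\in S_0$ and $x,x'\in D$, put
\[
f_\alpha(x,x')=\theta(x)z^\alpha x+\theta(x)z^\alpha x'+a\,\theta(x')z^\alpha x'.
\]
Modulo $\Alt(D,\theta)$, each $f_\alpha$ is a nonsingular quadratic form. Evaluate $f_\alpha$ at a non-zero vector in which the least exponent is $\beta$, and let $b$, respectively $(b,b')$, be the coefficient of $z^\beta$. By \eqref{leading}, no exponent less than $\alpha+2\beta$ occurs in the value, and the coefficient of $z^{\alpha+2\beta}$ is
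\[
\sigma_\beta\bigl(c_\alpha\,b\,\sigma_\alpha(b)\bigr)\,,\quad\textrm{respectively}\quad\sigma_\beta\bigl(b^2+bb'+ab'^2\bigr)\,.
\]
The first is not in $A_\alpha$, since $b\,\sigma_\alpha(b)$ is a non-zero element of that field. The second is non-zero by the choice of $a$. The leading terms for different $\alpha\in S$ have different exponents. Hence the orthogonal sum of the $f_\alpha$ takes no value in $\Alt(D,\theta)$ at a non-zero vector. It is thus anisotropic, and its dimension is $|S|+|S_0|=(1+\frac1d)2^r$.
\end{proof}

\begin{cor}
For every $r$ and every power of two $d$ with $4\leq d\leq2^r$, there exists $D$ with $u(D)>3\cdot2^r/d$ and $u^-(D)>2^r/d$. Thus \cite[(6.4)]{Dolphin} has a negative answer. The smallest example has $[F:F^2]=d=4$, with $u^-(D)=3$ and $u(D)=5$.
\end{cor}

\begin{remark}
The same construction with $\Gamma=\ZZ^r$ gives anisotropic forms of the same dimensions over the iterated Laurent series field $k((z_1))\cdots((z_r))$. The case $d=1$ of Theorem~\ref{sharp} also shows that the bound $2^{r+1}s$ in Theorem~\ref{systems} is optimal: take $s$ copies, in disjoint variables, of an anisotropic quadratic form of dimension $2^{r+1}$.
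\end{remark}

\end{document}
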